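\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Closed range of $\dbar$ on tubes over tight domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for $\dbar$ to have closed range in $L^2$, in a fixed degree $q$, on a tube or Reinhardt domain over a smooth bounded base. The Levi form may change signature. We ask only that its kernel be a line wherever its $q$th eigenvalue vanishes, and we show that this hypothesis cannot be removed. The condition is topological, and it is equivalent to a single integral identity for the Levi determinant. For every $n\geq3$ we obtain bounded non-pseudoconvex domains in $\C^n$ with connected real-analytic boundary on which $\dbar$ has closed range in every degree.
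\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a smooth domain, possibly unbounded, and fix $q$. We would like to decide from the geometry of $\Omega$ whether $\dbar:L^2_{0,q-1}(\Omega)\to L^2_{0,q}(\Omega)$ has closed range. It does if $\Omega$ is bounded and pseudoconvex \cite{Hor65}, or is an annulus between two such domains \cite{Sha85,ChHa}. See \cite{HeMc} for unbounded pseudoconvex domains. Outside these classes the main tool is the weak $Z(q)$ condition of Harrington and Raich, introduced for bounded domains in \cite{HaRa15} and extended to unbounded domains with Gaussian weights in \cite{HaRaU}. As noted in \cite{HaRaB}, no necessary and sufficient condition is known.

On a connected boundary, weak $Z(q)$ forces the Levi form to have $n-q$ nonnegative eigenvalues everywhere or $q+1$ nonpositive eigenvalues everywhere. The same is true of the families of weighted estimates that it is designed to produce \cite[Theorem 1.1]{HaRaS}. These methods therefore stop when the $q$th Levi eigenvalue changes sign. In $\C^2$ this reflects a real obstruction: Laurent-Thi\'ebaut and Shaw \cite{LaSh} proved that a bounded Lipschitz domain with connected complement has closed range only if it is pseudoconvex. In higher dimensions the product of an annulus and a disc has closed range \cite{ChSh}, but its boundary has corners. To our knowledge, no bounded domain in $\C^n$ with smooth boundary was known to have closed range in degree $q$ while the $q$th eigenvalue changes sign on a boundary component.

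We study this problem on tubes $B+i\R^n$, a class that contains the model domain of \cite[Section 4]{HaRaU}, and on the corresponding Reinhardt domains. A simple construction shows what to expect. Suppose that a half-space $\{\om\cdot x<c\}$ meets $B$ in two components. On the tube, take the holomorphic function $e^{-\tau\om\cdot z}$ over one component and zero over the other, and cut off just below the level $c$. As $\tau\to\infty$, the error from the cutoff is exponentially small compared with the distance to the holomorphic functions. After localizing in $\operatorname{Im}z$, this contradicts closed range. The obstruction disappears if no hyperplane cuts $B$ into more than two pieces, and a solid torus of revolution has this property.

Our main result, Theorem \ref{thm:main}, says that the homological version of this obstruction is the only one, provided that the Levi form has a one-dimensional kernel where its $q$th eigenvalue vanishes. The resulting condition on $B$ is tightness, in the sense of Kuiper and Banchoff \cite{Kui,BaKu}. It follows that the theorem of Laurent-Thi\'ebaut and Shaw has no analogue for $n\geq3$, even for real-analytic boundaries (Theorem \ref{thm:examples}).

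Several of the ideas that we use come from elsewhere. Conditions on the homology of sublevel sets go back to Treves \cite{Tre}, who studied solvability with loss of derivatives for model complexes; see also \cite{CoHo}. Their relation to exponentially small eigenvalues of Witten Laplacians \cite{Wit,HeSj} is established in \cite{LNV}, and localization at boundary critical points is developed in \cite{HeNi}. For the cohomology of certain non-convex tubes and Reinhardt domains, see \cite{GiIs,Cha}. Our task is to prove an estimate with no loss at all, uniformly in a family of Witten Laplacians whose critical points degenerate. Tightness alone does not give this (Proposition \ref{prop:sharp}).

Section \ref{sec:tight} contains the definitions and main results. Section \ref{sec:base} reduces the problem to the base and proves necessity. Sections \ref{sec:basic} and \ref{sec:change} prove sufficiency, and Section \ref{sec:examples} gives the examples.

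\section{Tight domains}\label{sec:tight}

\subsection{Notation}
Throughout, $B\subset\R^n$, $n\geq2$, is a bounded domain with $C^\infty$ boundary $M$ and outward unit normal $\nu$. Set
\[
T_B=B+i\R^n,\qquad R_B=\{z\in(\C\setminus\{0\})^n:(\log|z_1|,\dots,\log|z_n|)\in B\}.
\]
Let $\kappa_1\leq\dots\leq\kappa_{n-1}$ be the principal curvatures of $M$, positive for a ball, and let $K=\kappa_1\cdots\kappa_{n-1}$. Up to a positive constant, the $\kappa_j$ are the eigenvalues of the Levi form of $T_B$. The Levi form of $R_B$ has the same signature. Homology has real coefficients, and $b_j=\dim H_j(B)$. For a unit vector $\om$, set
\[
Z_\om=\{x\in M:\nu(x)=-\om\}.
\]
These are critical points of $\om\cdot x$ on $M$, and at each of them the Hessian has eigenvalues $\kappa_1,\dots,\kappa_{n-1}$.

We use the maximal extensions of $\dbar$ and $d$. We say that $\dbar$ has \emph{closed range in degree $q$} if $\dbar:L^2_{0,q-1}\to L^2_{0,q}$ has closed range.

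\subsection{Tight domains and closed range for $\dbar$}

\begin{defn}
We say that $B$ is \textbf{\emph{tight in degree $k$}} if $H_k(B\cap H)\to H_k(B)$ is injective for every open half-space $H\subset\R^n$.
\end{defn}

In degree zero, this means that $B\cap H$ is always connected or empty.

\begin{thm}\label{thm:main}
Let $1\leq q\leq n-1$, and consider the following statements.
\begin{enumerate}
\item $\dbar$ has closed range in degree $q$ in $L^2(T_B)$.
\item $\dbar$ has closed range in degree $q$ in $L^2(T_B,e^{-t|z|^2})$ for some, or equivalently every, $t\in\R$.
\item $\dbar$ has closed range in degree $q$ in $L^2(R_B)$.
\item $B$ is tight in degree $q-1$.
\item $\displaystyle\int_{\{\kappa_q>0\}}K\,dS=|S^{n-1}|\sum_{j=0}^{q-1}(-1)^jb_j$.
\end{enumerate}
Then \textup{(i)}$\Leftrightarrow$\textup{(ii)}$\Leftrightarrow$\textup{(iii)}$\Rightarrow$\textup{(iv)}$\Leftrightarrow$\textup{(v)}. All five are equivalent if
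\begin{equation}\label{eq:H}
\text{at each zero of $\kappa_q$, no other principal curvature vanishes.}
\end{equation}
When \textup{(i)} holds, the $L^2$ cohomology of $T_B$ and of $R_B$ in degree $q$ is zero if $b_q=0$ and is infinite dimensional otherwise.
\end{thm}

\begin{rem}
Hypothesis \eqref{eq:H} does not restrict the shape of the zero set of $\kappa_q$ or the order of vanishing. It is automatic when $n=2$. When $n=3$ it says that $M$ has no planar points, which is an open and dense condition.
\end{rem}

\begin{rem}
The range is always closed in degree $n$. If \eqref{eq:H} holds for every $q$, then by \eqref{eq:morse} below $\dbar$ has closed range in all degrees if and only if
\[
\int_M|K|\,dS=|S^{n-1}|\sum_jb_j .
\]
For a connected surface of genus $g$ in $\R^3$, this is the equality case $\int_M|K|\,dS=4\pi(1+g)$ of the Chern--Lashof inequality.
\end{rem}

\begin{thm}\label{thm:examples}
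Let $n\geq3$ and $1\leq m\leq n-2$, and set
\[
B_m=\{(x',x'')\in\R^{m+1}\times\R^{n-m-1}:(|x'|-2)^2+|x''|^2<1\}.
\]
The bounded domain $R_{B_m}$ and the tube $T_{B_m}$ have connected real-analytic boundaries and are not pseudoconvex. On both domains, $\dbar$ has closed range in every degree. The $L^2$ cohomology is infinite dimensional in degrees $0$ and $m$ and vanishes in all other degrees.
\end{thm}

\begin{rem}
Here $\kappa_1,\dots,\kappa_m$ change sign, so weak $Z(q)$ fails for every $1\leq q\leq m$. Nevertheless, the $\dbar$-Neumann Laplacian has closed range in every degree. These domains give examples in each intermediate degree for H\"ormander's theorem on infinite dimensional null spaces \cite{Hor04}, whose models are shells in degree $n-1$. The value $m=n-1$ is impossible for a bounded domain with connected smooth boundary, by \cite[Section 3]{LaSh}.
\end{rem}

\section{Reduction to the base}\label{sec:base}

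For $\xi\in\R^n$ and forms on $B$, let $(u,v)_\xi=\int_B\langle u,v\rangle e^{-2\xi\cdot x}\,dx$. The space $L^2(B)$ and the operator $d$ do not depend on $\xi$. Let $C_q(\xi)$ be the least constant such that
\[
\dist_\xi(v,\ker d)\leq C_q(\xi)\|dv\|_\xi
\]
for all $(q-1)$-forms $v$ in the domain of $d$.

We use the following standard facts about a bounded Lipschitz open set $D$; see \cite{CoMc,MMM}. The $L^2$ de Rham complex computes the cohomology of $D$, and an exact $L^2$ form $f$ has a primitive in $W^1(D)$ of norm at most $C\|f\|_{L^2(D)}$. In particular, $C_q(\xi)$ is finite. Comparing weights gives, with $R=\max_{\overline B}|x|$,
\begin{equation}\label{eq:lip}
C_q(\xi)\leq e^{2R|\xi-\xi'|}C_q(\xi').
\end{equation}

\begin{lem}\label{lem:fourier}
Each of \textup{(i)}, \textup{(ii)}, \textup{(iii)} in Theorem \ref{thm:main} is equivalent to $\sup_\xi C_q(\xi)<\infty$. The last assertion of that theorem also holds.
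\end{lem}

\begin{proof}
Write $z=x+iy$ and identify $d\bar z_J$ with $dx_J$. Then $\dbar(e^{-\xi\cdot z}v(x))=\frac12e^{-\xi\cdot z}dv$. The Fourier transform in $y$ therefore identifies the $L^2$ Dolbeault complex of $T_B$, up to constants, with the direct integral over $\xi$ of the de Rham complexes with norms $\|\cdot\|_\xi$. Kernels and their orthogonal projections decompose in the same way. So the estimate $\dist(u,\ker\dbar)\leq C\|\dbar u\|$ holds for some $C$ if and only if $C_q$ is essentially bounded, and $C_q$ is continuous by \eqref{eq:lip}.

The exponential map identifies $R_B$ with $T_B/2\pi i\Z^n$, and the two metrics are equivalent. We now get a direct sum over $\xi\in\Z^n$, and $C_q$ is bounded on $\Z^n$ if and only if it is bounded on $\R^n$, by \eqref{eq:lip}. In both cases each fiber has cohomology of dimension $b_q$, which gives the last assertion.

Finally, $|\exp(\frac t2\sum z_j^2)|^2=e^{2t|x|^2}e^{-t|z|^2}$, and $x$ is bounded on $T_B$. Multiplication by $\exp(\frac t2\sum z_j^2)$ is thus an isomorphism from the weighted complex onto the unweighted one.
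\end{proof}

We have $C_n(\xi)\leq\operatorname{diam}B$. To see this, extend an $n$-form by zero and integrate it parallel to the $x_1$-axis, in a direction in which $\xi\cdot x$ does not decrease.

\begin{prop}\label{prop:exp}
If $B$ is not tight in degree $q-1$, then $C_q$ grows exponentially along some ray. If $B$ is tight in degree $q-1$, then for every $\ep>0$ we have $C_q(\xi)\leq C_\ep e^{\ep|\xi|}$.
\end{prop}

\begin{proof}
For a unit vector $\om$, write $B^c=B\cap\{\om\cdot x<c\}$. This is a Lipschitz open set when $c$ is a regular value of $\om\cdot x$ on $M$.

Suppose that tightness fails for $B^c$. By Poincar\'e duality there is a closed form $\gamma$ of degree $n-q+1$, compactly supported in $B^c$, whose class is nonzero in $H_c^*(B^c)$ and zero in $H_c^*(B)$. Decreasing $c$ slightly, we may assume that it is a regular value. There is then a closed $L^2$ form $\alpha$ on $B^c$ with $\int\alpha\wedge\gamma=1$. Choose $a<b<c$ with $\supp\gamma\subset B^a$. Let $v=\chi(\om\cdot x)\alpha$, where $\chi=1$ on $(-\infty,b]$ and $\chi=0$ near $[c,\infty)$. For every closed $L^2$ form $w$ on $B$,
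\[
1=\int(v-w)\wedge\gamma\leq Ce^{\tau a}\|v-w\|_{\tau\om},\qquad\text{while}\qquad\|dv\|_{\tau\om}\leq Ce^{-\tau b}.
\]
Hence $C_q(\tau\om)\geq C^{-1}e^{\tau(b-a)}$.

Now suppose that $B$ is tight in degree $q-1$. By \eqref{eq:lip} and compactness of the sphere, it suffices to bound $C_q(\tau\om)$ for fixed $\om$. Let $c_0=\min_{\overline B}\om\cdot x$. Choose regular values $c_1<\dots<c_N$ above $c_0$ with $c_j-c_{j-1}<\ep$ and $B^{c_N}=B$.

By tightness, $H^{q-1}(B)\to H^{q-1}(B^{c_j})$ is onto. A closed $L^2$ form of degree $q-1$ on $B^{c_j}$ is thus the restriction of a closed form on $B$ plus $d\beta$, where $\beta\in W^1(B^{c_j})$. Since $\beta$ extends to $W^1(B)$, the given form extends to a closed $L^2$ form on $B$. The open mapping theorem gives a bound for the extension.

Let $f$ be an exact $q$-form with $\|f\|_{\tau\om}=1$, so that $\|f\|_{L^2(B^{c_j})}\leq e^{\tau c_j}$. Solve $dv_j=f$ on $B^{c_j}$ with $\|v_j\|_{L^2}\leq Ce^{\tau c_j}$. Extend $(v_{j+1}-v_j)|_{B^{c_j}}$ to a closed form $\alpha_j$ on $B$ with $\|\alpha_j\|_{L^2}\leq Ce^{\tau c_{j+1}}$, and set $v=v_N-\sum_{j<N}\alpha_j$. Then $dv=f$. On $B^{c_k}$ we have $v=v_k-\sum_{j<k}\alpha_j$, so $\|v\|_{L^2(B^{c_k})}\leq Ce^{\tau c_k}$. The weight is at most $e^{-2\tau c_{k-1}}$ on $B^{c_k}\setminus B^{c_{k-1}}$, and hence $\|v\|_{\tau\om}\leq Ce^{\ep\tau}$.
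\end{proof}

\begin{lem}\label{lem:morse}
Statements \textup{(iv)} and \textup{(v)} of Theorem \ref{thm:main} are equivalent. For $q=1$ we always have $\int_{\{\kappa_1>0\}}K\,dS\geq|S^{n-1}|$.
\end{lem}

\begin{proof}
For almost every $\om$, the function $\om\cdot x$ is a Morse function on $M$. Let $m_j(\om)$ be the number of points of $Z_\om$ of index $j$. By Morse theory on manifolds with boundary, each such point attaches a $j$-cell to $B^c$, and the other critical points do not change the homotopy type. Let $\rho_k(\om)$ be the sum over the critical levels $c$ of the dimension of the kernel of $H_k(B^{c-0})\to H_k(B^{c+0})$, and let $\rho_{-1}=0$. The exact sequences of these pairs give
\begin{equation}\label{eq:morse}
m_j=b_j+\rho_j+\rho_{j-1},\qquad\text{so}\qquad\rho_{q-1}=\sum_{j<q}(-1)^{q-1-j}(m_j-b_j).
\end{equation}
By the area formula for the Gauss map, $\int m_j\,d\om$ is the integral of $|K|=(-1)^jK$ over the set where exactly $j$ curvatures are negative. Therefore
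\[
0\leq\int_{S^{n-1}}\rho_{q-1}\,d\om=(-1)^{q-1}\Big(\int_{\{\kappa_q>0\}}K\,dS-|S^{n-1}|\sum_{j<q}(-1)^jb_j\Big).
\]
Now $\rho_{q-1}(\om)=0$ exactly when $H_{q-1}(B^c)\to H_{q-1}(B)$ is injective for every $c$. The directions in which injectivity fails form an open set. Indeed, a cycle in $B^c$ is compact, so in every nearby direction some half-space section contains the cycle and is contained in $B^c$. The lemma follows.
\end{proof}

It remains to prove that (iv) and \eqref{eq:H} imply that $C_q$ is bounded.

\section{The basic estimate}\label{sec:basic}

Fix a unit vector $\om_0$ and let $Z=Z_{\om_0}$. We write $\xi=\tau\om$, where $\tau$ is large and the unit vector $\om$ is close to $\om_0$. Constants are independent of $\tau$ and $\om$, and we drop the subscript $\xi$ from norms.

Call a smooth form $v$ on $\overline B$ \emph{admissible} if $\iota_\nu v=0$ on $M$. Let $d^*_\xi$ be the weighted adjoint of $d$, and set
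\[
Q(v)=\|dv\|^2+\|d_\xi^*v\|^2,\qquad |v|_M^2=\int_M|v|^2e^{-2\xi\cdot x}\,dS.
\]
Since the exponent is linear, the Morrey--Kohn--H\"ormander identity for admissible $p$-forms gives
\begin{equation}\label{eq:MKH}
Q(v)\geq\|\nabla v\|^2+\int_M(\kappa_1+\dots+\kappa_p)|v|^2e^{-2\xi\cdot x}\,dS.
\end{equation}
For a smooth real function $\psi$ and a smooth real vector field $X$, the product rule and the divergence theorem give
\begin{gather}
Q(\psi v)=\re Q(v,\psi^2v)+\||\nabla\psi|v\|^2,\label{eq:IMS}\\
\int_M(X\cdot\nu)|v|^2e^{-2\xi\cdot x}\,dS+2((\xi\cdot X)v,v)=2\re(\nabla_Xv,v)+((\dv X)v,v).\label{eq:div}
\end{gather}

Part (ii) of the next proposition is the classical $Z(p)$ estimate for tubes. Its proof is the integration by parts of \cite{HaRa15,HaRaU}, with $\Upsilon$ the projection onto the negative directions.

\begin{prop}\label{prop:basic}
Let $L\subset\overline B$ be compact, and let $v$ be an admissible $p$-form supported in $L$.
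\begin{enumerate}
\item If $L\cap Z=\emptyset$, then $Q(v)\geq c\tau^2\|v\|^2$.
\item If $p=q$ and $\kappa_q>0$ on $L\cap Z$, or if $p=q-1$ and $\kappa_q<0$ on $L\cap Z$, then $Q(v)\geq c\tau\|v\|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), extend $\nu$ smoothly so that $|\nu|<1$ in $B$, and let $X=\om_0+\nu$. Then $X\cdot\om_0>0$ on $L$ and $X\cdot\nu>0$ on $L\cap M$. So \eqref{eq:div} gives $|v|_M^2+\tau\|v\|^2\leq C\|\nabla v\|\|v\|$. It follows that $\|v\|\leq C\tau^{-1}\|\nabla v\|$ and $|v|_M^2\leq C\tau^{-1}\|\nabla v\|^2$. Now apply \eqref{eq:MKH}.

For (ii), by (i), \eqref{eq:IMS} and a partition of unity, we may assume that $v$ is supported near a point $x_0\in L\cap Z$. Below, $O(\ep)$ denotes a quantity that is small when this support and $|\om-\om_0|$ are small and $\tau$ is large. Choose an orthonormal frame $X_1,\dots,X_n$ near $x_0$ such that $X_n=\nu$ on $M$ and $X_j(x_0)$ is a principal direction for $\kappa_j$, $j<n$. Taking $X=X_n$ in \eqref{eq:div}, we have
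\[
|v|_M^2=2\tau(1+O(\ep))\|v\|^2+O(\|\nabla_{X_n}v\|\|v\|).
\]
For $j<n$, let $g=2\xi\cdot X_j-\dv X_j$. Applying \eqref{eq:div} to the tangential field $gX_j$ gives
\[
0\leq\|\nabla_{X_j}v-gv\|^2=\|\nabla_{X_j}v\|^2+((X_jg)v,v).
\]
Here $X_jg=2\xi\cdot\nabla_{X_j}X_j+O(1)=2\tau(\kappa_j(x_0)+O(\ep))$. We use this inequality in \eqref{eq:MKH} for each $j$ with $\kappa_j(x_0)<0$, and we absorb $O(\|\nabla_{X_n}v\|\|v\|)$ using $\|\nabla_{X_n}v\|^2$. The result is
\[
Q(v)\geq2\tau\Big(\sum_{j\leq p}\max\{\kappa_j(x_0),0\}+\sum_{j>p}\max\{-\kappa_j(x_0),0\}-O(\ep)\Big)\|v\|^2.
\]
Under either hypothesis, the term $j=q$ is positive.
\end{proof}

The Laplacian associated with $Q$ has absolute boundary conditions. Its spectrum is discrete, and its eigenforms are smooth and admissible.

\begin{lem}\label{lem:decay}
Let $N$ be a neighborhood of $Z$ in $\overline B$. If $u$ is an eigenform with $\|u\|=1$ and eigenvalue at most $1$, then the norm of $u$ over $\overline B\setminus N$ is at most $Ce^{-c\tau}$.
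\end{lem}

\begin{proof}
Choose $\phi\in C^\infty(\overline B,[0,1])$ equal to $0$ near $Z$ and to $1$ outside $N$. Let $\psi=e^{\ep\tau\phi}-1$. By Proposition \ref{prop:basic}(i) and \eqref{eq:IMS},
\[
c\tau^2\|\psi u\|^2\leq\|\psi u\|^2+C\ep^2\tau^2(\|\psi u\|^2+1).
\]
For a small fixed $\ep$, this gives $\|\psi u\|\leq C$.
\end{proof}

\section{Closed range across a change of signature}\label{sec:change}

Proposition \ref{prop:basic} gives no information near the zeros of $\kappa_q$. There we compare $B$ with a product.

\subsection{Product models}
Let $Y$ be a closed Riemannian manifold with points $\theta$. Let $P=[0,\infty)\times\R^a\times\R^b$, with coordinates $(r,s,\sigma)$. Let $W=Y\times P$. If $Y$ is a circle, we also allow $W$ to be the flat bundle with fiber $P$ glued by $s_1\mapsto-s_1$.

\begin{defn}\label{defn:model}
A \textbf{\emph{model}} for a connected component $A$ of $Z$ consists of the following data:
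\begin{itemize}
\item such a space $W$ and an open set $W_0\subset W$;
\item for $\om$ near $\om_0$, a Lipschitz function $F_\om$ on $Y$ and a diffeomorphism $\Phi_\om$ of $W_0$ onto a relatively open neighborhood of $A$ in $\overline B$, with $\Phi_\om$ smooth in $\om$;
\item a cutoff $\chi=\chi_1(r+|s|^2+|\sigma|^2)\chi_2(\theta)\in C_0^\infty(W_0)$, with $\chi_1=1$ near $0$.
\end{itemize}
We require that:
\begin{enumerate}
\item $\om\cdot\Phi_\om=h:=r+|s|^2-|\sigma|^2+F_\om(\theta)$ on $W_0$;
\item $\chi=1$ near $\Phi_{\om_0}^{-1}(A)$, and $\Phi_{\om_0}(\supp d\chi)\cap Z=\emptyset$;
\item $d$ has closed range in $L^2(Y,e^{-2\tau F_\om})$ in every degree, with constants independent of $\om$ and of $\tau\geq1$;
\item a harmonic form of norm one in $L^2(Y,e^{-2\tau F_\om})$ has norm at most $Ce^{-c\tau}$ over $\supp d\chi_2$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:hodge}
In a model, every smooth compactly supported form $g$ on $W$ can be written $g=w+d\beta+e$, where $dw=0$ and, in the norm of $L^2(W,e^{-2\tau h})$,
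\[
\|w\|+\|\beta\|\leq C\|g\|,\qquad\|e\|\leq C\|dg\|,\qquad\|w\|_{\supp d\chi}\leq Ce^{-c\tau}\|g\|.
\]
\end{lem}

\begin{proof}
The weighted de Rham complex of $P$ is a tensor product of one-dimensional complexes. Their weights are $e^{-2\tau r}$ on $[0,\infty)$, and $e^{-2\tau s_j^2}$ or $e^{2\tau\sigma_j^2}$ on $\R$. The nonzero spectra of their Laplacians are bounded below by $\tau^2$, $4\tau$ and $4\tau$. Their harmonic spaces are spanned by $1$, $1$ and $e^{-2\tau\sigma_j^2}d\sigma_j$. So the harmonic space of $P$ is spanned by
\[
\Theta=e^{-2\tau|\sigma|^2}d\sigma_1\wedge\dots\wedge d\sigma_b .
\]
If $\Pi$ is the projection onto $\Theta$ and $G=d^*\Delta^{-1}(I-\Pi)$, then $I-\Pi=dG+Gd$ and $\|G\|\leq1$.

These operators commute with $s_1\mapsto-s_1$, so they act fiberwise on $W$. With the usual sign convention, the same identity holds for the total differential. The range of $\Pi$ consists of the forms $\alpha\wedge\Theta$, and up to a constant factor it is isometric to the weighted complex of $Y$. There (iii) gives $I-\Pi_Y=dG_Y+G_Yd$, where $\Pi_Y$ is the harmonic projection and $\|G_Y\|\leq C$. Set
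\[
w=\Pi_Y\Pi g,\qquad\beta=(G+G_Y\Pi)g,\qquad e=(G+G_Y\Pi)dg.
\]
The last estimate in the lemma follows from (iv), because $|\Theta|^2$ times the weight of $P$ is $e^{-2\tau(r+|s|^2+|\sigma|^2)}$.
\end{proof}

\begin{prop}\label{prop:glue}
Suppose that $B$ is tight in degree $q-1$. Suppose also that, for every $\om_0$, each component of $Z_{\om_0}$ containing a zero of $\kappa_q$ has a model. Then $\sup_\xi C_q(\xi)<\infty$.
\end{prop}

\begin{proof}
Otherwise there is a sequence $\xi=\tau\om$ along which $\tau\to\infty$, $\om\to\om_0$ and $\mu=C_q(\xi)^{-2}\to0$. Let $u$ be an eigenform of degree $q-1$ with eigenvalue $\mu$, orthogonal to $\ker d$, with $\|u\|=1$. Then $v=\mu^{-1/2}du$ is an eigenform of degree $q$ with the same eigenvalue and norm. Since $|(u,g)|\leq C_q(\xi)\|dg\|$, Proposition \ref{prop:exp} shows that
\begin{equation}\label{eq:key}
\|dg\|\leq Ce^{-c\tau}\quad\text{implies}\quad(u,g)\to0 .
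\end{equation}

We claim that every component $A$ of $Z$ has a neighborhood over which the norm of $u$ tends to zero. Finitely many of these neighborhoods cover $Z$, so Lemma \ref{lem:decay} will then contradict $\|u\|=1$.

First suppose that $\kappa_q$ does not vanish on $A$. A component of the compact set $Z$ has arbitrarily small neighborhoods that are both open and closed in $Z$. So there is a smooth $\chi\geq0$, equal to $1$ near $A$, such that $\supp d\chi\cap Z=\emptyset$ and $\kappa_q$ has constant sign on $Z\cap\supp\chi$. If the sign is negative, then Proposition \ref{prop:basic}(ii) and \eqref{eq:IMS} give $c\tau\|\chi u\|^2\leq Q(\chi u)\leq C$, as required. If it is positive, they give
\[
c\tau\|\chi v\|^2\leq\mu\|\chi v\|^2+\||\nabla\chi|v\|^2 .
\]
By Lemma \ref{lem:decay}, $\chi v$ is then exponentially small. So is $d(\chi u)=\mu^{1/2}\chi v+d\chi\wedge u$, and \eqref{eq:key} gives $(u,\chi u)\to0$.

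Now suppose that $A$ has a model, and identify $W_0$ with its image under $\Phi_\om$. The weights agree, and the two metrics are uniformly equivalent on $\supp\chi$. For $\om$ near $\om_0$, we have $\chi=1$ on a fixed neighborhood of $A$, and $\supp d\chi$ lies in a fixed compact set disjoint from $Z$. Thus $\|d(\chi u)\|\leq C\mu^{1/2}+Ce^{-c\tau}\to0$. Apply Lemma \ref{lem:hodge} to $\chi u$ and multiply by $\chi$. This gives an identity of forms on $B$:
\[
\chi^2u=\chi w+d(\chi\beta)-d\chi\wedge\beta+\chi e .
\]
We pair each term with $u$. The first pairing tends to zero by \eqref{eq:key}, since $d(\chi w)=d\chi\wedge w$ is exponentially small. The second is zero because $u\perp\ker d$. The third tends to zero by Lemma \ref{lem:decay}, since $\|\beta\|\leq C$. The fourth tends to zero because $\|e\|\leq C\|d(\chi u)\|$. Hence $\|\chi u\|\to0$.
\end{proof}

\subsection{Construction of the models}
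Assume \eqref{eq:H}, and assume that $B$ is tight in degree $q-1$. Let $A$ be a component of $Z$ containing a zero $x_0$ of $\kappa_q$.

At $x_0$ the Hessian of $\om_0\cdot x$ on $M$ has a one-dimensional kernel and $q-1$ negative eigenvalues. By the implicit function theorem, $Z$ lies in a smooth curve near $x_0$. Since $A$ is compact and connected, either $A=\{x_0\}$ or $A$ is a subarc of this curve near $x_0$. In the second case, the tangent to the subarc is in the kernel of the Hessian, so $\kappa_q$ vanishes along it. It follows that $\kappa_q=0$ on all of $A$, and that $A$ is a point, a compact arc or a circle.

If $A$ is a circle, let $J_0=A$. Otherwise let $J_0\subset M$ be a smooth compact arc that contains $A$ in its interior and is tangent to the kernel along $A$. Along $A$, the Hessian is nondegenerate on the fibers of a tubular neighborhood of $J_0$. We shorten $J_0$ if necessary and apply the Morse lemma with parameters in these fibers. We also use the normal coordinate $r=\om\cdot(x-\pi(x))\geq0$, where $\pi(x)$ is the nearest point of $M$. This gives coordinates on $\overline B$, smooth in $\om$, in which
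\begin{equation}\label{eq:normal}
\om\cdot x=r+|s|^2-|\sigma|^2+F_\om(\theta),\qquad 0\leq r\leq\delta^2,\quad|s|,|\sigma|\leq\delta,\quad\theta\in J_0 .
\end{equation}
Here $s\in\R^{n-1-q}$ and $\sigma\in\R^{q-1}$. Over a circle, each of $s$ and $\sigma$ lies in a vector bundle that is trivial or is glued by a reflection. For $\om=\om_0$, the set $Z$ is given by $r=s=\sigma=0$ and $F_{\om_0}'=0$. In particular, $F_{\om_0}$ is constant on $A$. Shortening $J_0$ again and restricting $\om$, we may assume that the oscillation of $F_\om$ is less than $\delta^2/8$.

\begin{lem}\label{lem:link}
Let $F=F_\om$. There is no arc $I\subset J_0$ with endpoints $\theta_\pm$ for which points $\theta_0\in I$ and $\theta_1\in J_0\setminus I$ satisfy
\begin{equation}\label{eq:forbidden}
\max\{F(\theta_0),F(\theta_1)\}<\min\{F(\theta_-),F(\theta_+)\}.
\end{equation}
If $J_0$ is a circle, then the $\sigma$-bundle is trivial.
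\end{lem}

\begin{proof}
Suppose that \eqref{eq:forbidden} holds, and choose $c$ strictly between its two sides. Let $\Gamma$ be the $q$-chain in $B$ on which $r=\ep$, $s=0$, $|\sigma|\leq\delta/2$, and $\theta$ runs along a path from $\theta_0$ to $\theta_1$. For small $\ep>0$, the cycle $\partial\Gamma$ lies in $B^c$. This is clear on the two end discs, and on $|\sigma|=\delta/2$ it follows from the bound on the oscillation.

Choose $0<\eta<\delta/2$ with $c+\eta^2<\min F(\theta_\pm)$. Let $\alpha$ be a top degree form in $\sigma$ with integral $1$, supported in $|\sigma|<\eta$. If $q=1$, take $\alpha=1$. Use $\alpha$ on the part of the coordinate region where $\theta\in I$, and extend it by zero. On $B^c\cap\supp\alpha$ we have $r+|s|^2<\delta^2/2$, and $\theta$ stays away from $\theta_\pm$. So $\alpha$ is a smooth closed form on $B^c$. Only the disc over $\theta_0$ contributes to its integral, so $\int_{\partial\Gamma}\alpha=\pm1$. Thus $\partial\Gamma$ bounds in $B$ but not in $B^c$, contrary to tightness.

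Now let $J_0$ be a circle. Extend $F_\om$ homogeneously in $\om$. Its gradient in $\om$ is the critical point in the fiber over $\theta$, which is not constant in $\theta$. Hence some $F_\om$ is nonconstant. For this function, choose $I$ and $\theta_0\in I$ with $F(\theta_0)<\min F(\theta_\pm)$. Repeat the construction with $\theta_1=\theta_0$ and a path that goes once around the circle. If the $\sigma$-bundle were glued by a reflection, then $\int_{\partial\Gamma}\alpha=\pm2$, which is the same contradiction.
\end{proof}

Call a function on a circle \emph{unimodal} if it is monotone on each of the two arcs joining some minimum point to some maximum point. The next estimate needs no nondegeneracy, which is why \eqref{eq:H} allows $\kappa_q$ to vanish in an arbitrary way.

\begin{lem}\label{lem:hardy}
Let $F$ be continuous and unimodal on a circle of length $\ell$, with minimum at $\theta_0$. For every $\tau\geq0$ and $f\in W^1$,
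\[
\int|f-f(\theta_0)|^2e^{-2\tau F}\,d\theta\leq\ell^2\int|f'|^2e^{-2\tau F}\,d\theta .
\]
\end{lem}

\begin{proof}
On either arc the weight is nonincreasing away from $\theta_0$. Therefore
\[
|f(\theta)-f(\theta_0)|^2e^{-2\tau F(\theta)}\leq\ell\int_{[\theta_0,\theta]}|f'|^2e^{-2\tau F},
\]
and we integrate in $\theta$.
\end{proof}

\begin{prop}\label{prop:model}
The component $A$ has a model.
\end{prop}

\begin{proof}
We use the coordinates \eqref{eq:normal}, with $\chi_1$ supported in $[0,\delta^2)$.

Suppose that $A$ is a circle. Take $Y=A$ and $\chi_2=1$. If $F_\om$ were not monotone on an arc from a minimum point to a maximum point, we would obtain \eqref{eq:forbidden} with $\theta_1$ the minimum point and $\theta_+$ the maximum point. So $F_\om$ is unimodal, and Lemma \ref{lem:hardy} gives (iii) of Definition \ref{defn:model}. The other conditions are immediate.

Suppose that $A$ is a point or an arc. Since $A$ is a component of $\{F_{\om_0}'=0\}$, there is $\theta^*\in J_0$ with $F_{\om_0}(\theta^*)\neq F_{\om_0}(A)$. For the same reason, there are points arbitrarily close to $A$ on both sides at which $F_{\om_0}'\neq0$. Choose two of them as the endpoints of an arc $J\supset A$ so short that $F_{\om_0}(\theta^*)\notin F_{\om_0}(J)$. For $\om$ near $\om_0$, the value $F_\om(\theta^*)$ is then either below all values of $F_\om$ on $J$ or above all of them.

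In the first case, apply Lemma \ref{lem:link} with $\theta_1=\theta^*$. It shows that no point of $J$ lies between two points of $J$ with larger values. In the second case, apply it with $\theta^*$ as an endpoint of $I$. It shows that no point of $J$ lies between two points of $J$ with smaller values. Either way, $F_\om$ is monotone on each side of some point of $J$.

Close $J$ up to a circle $Y$ by adding an arc of length one, and extend $F_\om|_J$ affinely over the new arc. The extension is unimodal and uniformly Lipschitz, so (iii) holds. Let $W=Y\times P$, with $W_0$ lying over the interior of $J$. Choose $\chi_2$ supported in the interior of $J$ and equal to $1$ near the zeros of $F_{\om_0}'$ in $J$. Then (i) and (ii) hold.

On $\supp d\chi_2$ we have $F_{\om_0}'\neq0$, so there $\min_YF_\om+c\leq F_\om\leq\max_YF_\om-c$. The harmonic forms on $Y$ are the multiples of $1$ and of $e^{2\tau F_\om}d\theta$. Their weighted densities are $e^{-2\tau F_\om}$ and $e^{2\tau F_\om}$. The Lipschitz bound shows that the integral of each density is at least $c/\tau$ times its maximum. This proves (iv).
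\end{proof}

Theorem \ref{thm:main} follows from Lemmas \ref{lem:fourier} and \ref{lem:morse} and Propositions \ref{prop:exp}, \ref{prop:glue} and \ref{prop:model}.

\section{Examples}\label{sec:examples}

For $m=1$, the base $B_m$ satisfies \eqref{eq:H}. For larger $m$ it does not, but we can write down the models directly.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The boundary of $B_m$ consists of the points $((2+\varrho)\theta,x'')$ with $\theta\in S^m$ and $\varrho^2+|x''|^2=1$. It is real-analytic, and it is connected because $n-m-1\geq1$. The normal is $\nu=(\varrho\theta,x'')$. The principal curvatures are $1$, with multiplicity $n-m-1$, and $\varrho/(2+\varrho)$, with multiplicity $m$. In particular, the domains are not pseudoconvex.

If $\om'\neq0$, then $Z_\om$ consists of two nondegenerate points, of indices $0$ and $m$. Since $B_m$ is homotopy equivalent to $S^m$, \eqref{eq:morse} shows that every $\rho_k$ vanishes. So $B_m$ is tight in all degrees.

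A curvature vanishes on $Z_{\om_0}$ only if $\om_0'=0$. In that case $Z_{\om_0}$ is the sphere $\{\varrho=0,\ x''=-\om_0''\}$. For $\om$ near $\om_0$ and fixed $\theta$, the function $\om\cdot x$ has a nondegenerate minimum in $(\varrho,x'')$ near $(0,-\om_0'')$, with value
\[
F_\om(\theta)=2\om'\cdot\theta-\big((\om'\cdot\theta)^2+|\om''|^2\big)^{1/2}.
\]
The Morse lemma with parameters gives the data of Definition \ref{defn:model} with $Y=S^m$, $b=0$, $W=Y\times P$ and $\chi_2=1$. Only (iii) requires proof.

Rotate so that $\om'=|\om'|e_1$. Since $F_\om$ is a function of $\om'\cdot\theta$ with derivative in $[1,3]$, we can write $\tau F_\om=\text{const}+\lambda g(\theta_1)$. Here $\lambda\geq0$, and $g$ is a bijection of $[-1,1]$ with $\frac13\leq g'\leq3$. The map of $S^m$ that preserves meridians and sends $\theta_1$ to $g(\theta_1)$ is uniformly bi-Lipschitz. So it suffices to treat the weights $e^{-2\lambda\theta_1}$. For bounded $\lambda$ these are comparable to $1$. For large $\lambda$, the number of eigenvalues of the Witten Laplacian in $[0,1]$, counted over all degrees, equals the number of critical points of the Morse function $\theta_1$ \cite{Wit,HeSj}. This number is two. The kernel also has dimension two, so every nonzero eigenvalue exceeds $1$. This proves (iii).

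Proposition \ref{prop:glue} and Lemma \ref{lem:fourier} now give closed range and the stated cohomology.
\end{proof}

Our last example shows that (iv) does not imply (i) without some hypothesis such as \eqref{eq:H}. We do not characterize closed range for general bases that violate \eqref{eq:H}.

\begin{prop}\label{prop:sharp}
There is a domain $B\subset\R^3$ with real-analytic boundary that is tight in degree $0$, but for which $\dbar$ does not have closed range in degree $1$ on $T_B$.
\end{prop}

\begin{proof}
Use polar coordinates $(1+\varrho,\theta)$ in the $(x_1,x_2)$-plane. For small fixed $\ep>0$, set
\[
\phi=\varrho^4+\ep\varrho^2\sin^4\theta,\qquad B=\{\phi+x_3^2<\tfrac1{16}\}.
\]
Then $|\varrho|\leq\frac12$ on $\overline B$, and the boundary is real-analytic. Let $V=\varrho^2+\ep\sin^4\theta$. We have $\phi_\varrho\asymp\varrho V$, and
\[
\ep|(\sin^4\theta)'|\leq4\ep^{1/4}V^{3/4},\qquad\ep|(\sin^4\theta)''|\leq16\ep^{1/2}V^{1/2}.
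\]
Since $|\varrho|\leq V^{1/2}$, the Hessian $H$ of $\phi$ in the orthonormal polar frame $e_1,e_2$ satisfies
\[
H_{11}\asymp V,\qquad H_{22}\asymp\varrho V,\qquad H_{12}=O(\ep^{1/4}|\varrho|V^{3/4}),
\]
where $\asymp$ includes agreement of signs.

For $\varrho>0$, it follows that $H$ is positive definite. For $\varrho<0$, the level curve of $\phi$ has tangent $e_2+pe_1$ with $p=O(\ep^{1/4}|\varrho|V^{-1/4})$. On this vector, $H$ takes the value $H_{22}+O(\ep^{1/2}|\varrho|V)<0$. For $\varrho=0$ we have $H_{22}=0$. So $\kappa_1>0$ only where $\varrho>0$.

Let $\phi^+$ equal $\phi$ for $\varrho>0$ and $0$ for $\varrho\leq0$. This function is $C^1$ and convex on the disc $\varrho\leq\frac12$. The set $\{\kappa_1>0\}$ therefore lies in the boundary of the convex body $\{\phi^++x_3^2\leq\frac1{16}\}$, and the Gauss map is injective on it. Hence $\int_{\{\kappa_1>0\}}K\,dS\leq4\pi$, and $B$ is tight in degree $0$ by Lemma \ref{lem:morse}.

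Now take $\xi=(0,0,\tau)$. Let $v=v(\theta)$ be smooth, with $v=1$ near $\theta=0$ and $v(\theta+\pi)=-v(\theta)$. By symmetry, $v$ is orthogonal to the constants. Integrating the weight in $x_3$ gives $\tau^{-1}\sinh(2\tau\sqrt{1/16-\phi})$. After division by $\tau^{-1}e^{\tau/2}$, this is at most $e^{-4\tau\phi}$, and it is bounded below where $\phi\leq1/\tau$. The latter set contains a region $|\varrho|\leq c\tau^{-1/4}$, $|\theta|\leq c\tau^{-1/8}$. On $\supp dv$ we have $\phi\geq c\varrho^2$. With this normalization,
\[
\|v\|_\xi^2\geq c\tau^{-3/8}\qquad\text{and}\qquad\|dv\|_\xi^2\leq C\tau^{-1/2}.
\]
Thus $C_1(\xi)\geq c\tau^{1/16}$, and Lemma \ref{lem:fourier} completes the proof.
\end{proof}

\end{document}
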